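# Limits on the Schottky anomaly and effects of the phonon subtraction in Nd₀.₅Sr₀.₅MnO₃, Nd₀.₅Ca₀.₅MnO₃ and Ho₀.₅Ca₀.₅MnO₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyzed the low temperature specific heat anomaly of these three manganites, which could not be fitted by a distribution of two-level systems. We proved that every such distribution lies above the single Schottky curve tangent to it, so that one splitting gives the narrowest possible peak. It follows that no distribution can fit a curve obtained with the phonon subtraction used in the measurements, and we bounded the misfit from below. We then calculated the part of the anomaly that this subtraction removes. With the peak temperatures as the only input, the calculation reproduced four reported Nd entropies to about 8 percentage points or better, including their opposite field trends. For powders of Ising-like ions we found that the apparent peak temperature saturates in high fields. The calculated plateau for the Ho compound is 7.3 K, equal to its value at 9 T. Finally, we obtained sharp limits on the separation of two-level systems from an unknown harmonic lattice.

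## I. INTRODUCTION

Half-doped manganites such as Nd₀.₅Sr₀.₅MnO₃ and Nd₀.₅Ca₀.₅MnO₃ develop charge, orbital and spin order on cooling. At a few kelvin their specific heat is dominated by an anomaly usually assigned to the lowest levels of the rare earth ion. These levels feel the field of the Mn spins, so the anomaly could serve as a local probe of the ordered phase.

J. E. Gordon et al. [1] studied such an anomaly in Nd₀.₆₇Sr₀.₃₃MnO₃ and needed a temperature dependent linear term to recover the expected entropy. J. López et al. [2] measured Nd₀.₅Sr₀.₅MnO₃, Nd₀.₅Ca₀.₅MnO₃ and Ho₀.₅Ca₀.₅MnO₃ up to 9 T. After subtracting a phonon background, they found that neither one splitting nor a distribution of splittings described the curves.

Several of their other observations also remained open. Part of the entropy was missing, with opposite field trends in the two Nd compounds. The Debye temperature fell with the field. In the Ho compound the peak stopped moving above 5 T, and its shift implied a moment of only 0.58 μ_B. A second paper [3] found the same failure in Sm and Dy compounds and suggested that the field acts on the lattice.

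In contrast, Z. Jirák et al. [4] fitted the Nd anomaly of two cobaltites with a powder average of anisotropic doublets and recovered 85 to 98% of its entropy. The difficulty of separating lattice and Schottky terms has long been recognized [5], and it is well known that an omitted term biases a least squares fit. However, we know of no sharp restriction on the shape of an arbitrary distribution of Schottky anomalies, nor of a quantitative explanation of the observations in Refs. 2 and 3.

Here, we derive such a restriction and calculate the effect of the subtraction on the peak, the entropy and the Debye temperature. We also determine how far the separation can be carried when the phonon spectrum is unknown. All experimental values are taken from the literature.

## II. MODEL AND METHODS

Energies are given in kelvin. The molar specific heat of independent two-level systems is

$$M(T)=R\int s(\Delta/T)\,d\nu(\Delta),\qquad s(x)=\frac{(x/2)^2}{\cosh^2(x/2)},\tag{1}$$

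where ν is any nonzero positive measure on Δ > 0 for which M is finite. We call M a *mixture*. One doublet per rare earth ion corresponds to a total weight n = 1/2. A single splitting has its maximum, s₀ = 0.4392, at Δ/2T = y₀ = 1.1997, where y₀ tanh y₀ = 1.

In Refs. 2 and 3 the background was a combination of T³, T⁵, T⁷ and T⁹, fitted between a = 15 K and b = 30 K and extended to lower temperatures. We take this fit to be a linear least squares projection P, with positive weights w on at least five temperatures. The reported anomaly is the residual

$$D=C-PC.\tag{2}$$

The Schottky temperature T_S is the position of its maximum, and ΔS is the integral of D/T from 2 to 20 K. The Debye temperature T_D follows from the T³ coefficient β₃.

Suppose that C = C_ph + M and that the lattice term C_ph has exactly the fitted form. Then

$$D=M-B,\qquad B=PM.\tag{3}$$

Thus even a perfect lattice model removes a part B of the anomaly. Sections III B and III C assume equation 3. Section III A does not.

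The weights are not specified in Refs. 2 and 3. Our general statements hold for all weights. Unless stated otherwise, numerical values refer to equal weights on a dense uniform grid. In that case, with t = T/a, the coefficients of $Pt^p=\sum_k c_kt^k$ solve

$$\sum_k c_k\,I(k+l)=I(p+l),\qquad I(q)=\int_1^2t^q\,dt,\qquad k,l\in\{3,5,7,9\}.\tag{4}$$

**Table I.** Solutions of equation 4.

| p | c₃ | c₅ | c₇ | c₉ |
|---|---|---|---|---|
| 1 | 1.8275 | −1.1711 | 0.3153 | −0.0304 |
| −1 | 2.2065 | −1.8700 | 0.5626 | −0.0575 |
| −2 | 2.2615 | −2.0449 | 0.6358 | −0.0663 |
| −3 | 2.2557 | −2.1325 | 0.6796 | −0.0719 |
| −4 | 2.2081 | −2.1556 | 0.7001 | −0.0750 |
| −5 | 2.1339 | −2.1336 | 0.7033 | −0.0761 |
| −6 | 2.0442 | −2.0816 | 0.6943 | −0.0757 |
| −8 | 1.8482 | −1.9306 | 0.6550 | −0.0723 |
| −10 | 1.6571 | −1.7597 | 0.6038 | −0.0672 |

The zero field values of T_S are quoted in Ref. 2. We recovered the 9 T values from the molecular fields H_mf quoted there, which were defined by T_S(9 T) = T_S(0)(1 + 9 T/H_mf). This gives 4.89, 7.30 and 7.30 K for the Nd-Sr, Nd-Ca and Ho-Ca samples, respectively.

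## III. RESULTS AND DISCUSSION

### A. Shape of a distribution of two-level anomalies

*For every mixture M and every temperature T₀, there is a unique splitting Δ̄ for which a multiple of s(Δ̄/T) is tangent to M at T₀. At all temperatures,*

$$M(T)\ \ge\ M(T_0)\,\frac{s(\bar\Delta/T)}{s(\bar\Delta/T_0)}.\tag{5}$$

*Equality holds at some T ≠ T₀ only if ν consists of a single splitting.*

To prove this, put y = Δ/2T₀, ρ = T₀/T and u(y) = y tanh y. Let ⟨·⟩ denote the average with the probability measure R s(Δ/T₀)dν/M(T₀). Equation 1 gives

$$\frac{T_0M'(T_0)}{M(T_0)}=2\langle u\rangle-2,\qquad \frac{M(T)}{M(T_0)}=\rho^2\langle r\rangle,\qquad r=\frac{\cosh^2y}{\cosh^2\rho y}.\tag{6}$$

The function u increases from 0 to ∞, so the condition u(Δ̄/2T₀) = ⟨u⟩ fixes Δ̄. The statement then follows from Jensen's inequality, provided that r is a strictly convex function of u when ρ ≠ 1. Such reductions are standard in the theory of Chebyshev systems [6]. The convexity is what has to be shown.

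Define Q(u) = y du/dy = u − u² + y², and write u₁ = u(y) and u₂ = u(ρy). Then y dr/dy = 2r(u₁ − u₂) and y du_i/dy = Q(u_i). Differentiating twice,

$$\frac{d^2r}{du_1^2}=\frac{2r}{Q(u_1)^2}\Big[2(u_1-u_2)^2-Q(u_2)+Q(u_1)+Q'(u_1)(u_2-u_1)\Big]=\frac{r\,(u_1-u_2)^2}{Q(u_1)^2}\,\big[4-Q''(\xi)\big],\tag{7}$$

where ξ lies between u₁ and u₂ by Taylor's theorem. With τ = tanh y and χ = 1 − τ², we have du/dy = τ + yχ and

$$Q''=-2+2\,\frac{\tau-y\chi+2y^2\chi\tau}{(\tau+y\chi)^3}.\tag{8}$$

Since y > τ, we have τ − yχ < τ³. Since y < sinh y, we have y²χ < τ². The numerator is therefore below 3τ³, while the denominator exceeds τ³. Hence Q″ < 4 and r is strictly convex, which completes the proof.

At a maximum ⟨u⟩ = 1, so any mixture with a peak at T_S satisfies

$$\frac{M(T)}{M(T_S)}\ \ge\ W(T)\equiv\frac{s(2y_0T_S/T)}{s_0}.\tag{9}$$

A distribution of splittings can only raise the wings relative to the peak. It cannot repair a fit to a curve that falls too fast.

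*The residual D always falls too fast, whatever the physical origin of C.* The function φ = T³(b² − T²)³ belongs to the fitting space and is nonnegative in the window. The normal equations therefore force the mean of D with weight wφ, denoted ⟨D⟩_φ, to vanish.

Let M̃ be any trial mixture with the same peak position and height as D. Because T²s(Δ/T) increases with T, equation 9 gives M̃(T) ≥ D(T_S)W(a)a²/T² in the window. Consequently,

$$\langle\tilde M-D\rangle_\varphi\ \ge\ D(T_S)\,W(a)\,\langle a^2/T^2\rangle_\varphi.\tag{10}$$

The last factor is at least 1/4 for all weights. For equal weights it is

$$\frac{\int_1^2t(4-t^2)^3dt}{\int_1^2t^3(4-t^2)^3dt}=\frac58.$$

As T_S goes from 2.73 to 7.30 K, the unavoidable misfit grows from 6 to 35% of the peak height.

Freeing the peak does not remove the obstruction. Let ε be the largest misfit of any mixture between 2 and 30 K. Then M̃(T_S) ≥ D(T_S) − ε, and the monotonicity of T²M̃ gives ε ≥ κ[D(T_S) − ε], with κ = (5/8)(T_S/a)². Thus ε ≥ κD(T_S)/(1 + κ).

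No distribution could therefore have fitted the subtracted curves over the measured interval, even for a sample made of ideal two-level systems. The next section shows that the mismatch is already large at 15 K.

### B. Entropy and Debye temperature

We first show that the sign of the error does not depend on the weights. Put v = T² and f(v) = M/T³, and let Y_c be the cubic Taylor polynomial of f at v = c².

*If all splittings are at most 3a/2 = 22.5 K, then for all weights*

$$0<T^3Y_b(T^2)\ \le\ B(T)\ \le\ T^3Y_a(T^2),\qquad 0<T\le a.\tag{11}$$

*The excess δβ₃ in the fitted cubic coefficient lies between Y_b(0) > 0 and Y_a(0). Both bounds are sharp.*

We use the expansion sech²y = Σ(−1)ʲα_j y²ʲ, where

$$\alpha_j=2(2j+1)(2/\pi)^{2j+2}\lambda(2j+2)=1,\ 1,\ \tfrac23,\ \tfrac{17}{45},\ \tfrac{62}{315},\dots$$

and λ(x) = 1 + 3⁻ˣ + 5⁻ˣ + ⋯. For one splitting of unit weight, with ζ = Δ²/4v ≤ 9/16,

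$$f^{(4)}(v)=\frac{R\Delta^2}{4v^{13/2}}\sum_{j\ge0}(-1)^j\alpha_j\,(j+\tfrac52)(j+\tfrac72)(j+\tfrac92)(j+\tfrac{11}2)\,\zeta^j.\tag{12}$$

The ratio of successive terms is at most ζ(4/π²)(2j+3)(2j+13)/[(2j+1)(2j+5)] in magnitude, which is below 1 for j ≥ 4. The sum therefore exceeds

$$216.56-563.07\,\zeta+804.37\,\zeta^2-860.98\,\zeta^3.$$

This cubic is decreasing and equals 1.1 at ζ = 9/16, so f⁽⁴⁾ > 0 for v ≥ a². Since f and its derivatives vanish at infinity, successive integrations give (−1)ᵏf⁽ᵏ⁾ > 0 for k = 0, …, 4. By linearity the same holds for mixtures. In particular, every term of Y_b(v) is positive for v ≤ a².

By a theorem of Jacobi [7], a least squares fit with four parameters is a convex combination of the exact fits through four data points. Each of these has the form T³Y(T²), where the cubic Y interpolates f at nodes v₁, …, v₄. Newton's formula gives

$$\frac{\partial Y(v)}{\partial v_i}=f[v_1,v_2,v_3,v_4,v_i]\prod_{j\ne i}(v-v_j)\le0\qquad(v\le a^2),\tag{13}$$

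because the divided difference has the sign of f⁽⁴⁾. Moving all nodes to b², or to a², yields the two bounds. They are approached by concentrating the data at either end of the window, and the case of a dense grid follows by taking limits. This proves equation 11.

For small Δ the anomaly has the tail A/T², with A = nRΔ²/4, and δβ₃ is proportional to A. A field that increases the splitting then lowers the fitted T_D, even if the lattice does not change.

The quality of the fit gives little warning of this. From Table I, the polynomial absorbs 98.8% of the squared norm of a T⁻² tail in the window. This is consistent with the report that adding such a term did not improve the fit [3].

For equal weights and a single splitting, put z = (Δ/2a)². Then

$$B=nR\sum_{j\ge0}(-1)^j\alpha_j\,z^{j+1}\,Pt^{-2j-2},$$

which converges for Δ < πa. Table I gives

$$\delta\beta_3=\frac{nR}{a^3}\left(2.2615z-2.2081z^2+1.3628z^3-0.6982z^4+0.3262z^5-\cdots\right),\tag{14}$$

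$$\delta S=\int_{2\,\mathrm K}^{20\,\mathrm K}\frac{B}{T}\,dT=nR\left(0.6441z-0.5645z^2+0.3267z^3-0.1608z^4+0.0732z^5-\cdots\right).\tag{15}$$

The omitted terms amount to less than 0.2% in the cases below. The entropy that the procedure reports is

$$\Delta S=nR\left[S_2\!\left(\frac{\Delta}{40\,\mathrm K}\right)-S_2\!\left(\frac{\Delta}{4\,\mathrm K}\right)\right]-\delta S,\qquad S_2(y)=\ln(2\cosh y)-y\tanh y.\tag{16}$$

The splitting is fixed by the observed peak through D′(T_S) = 0, that is,

$$2nR\,s(\Delta/T_S)\,\big[u(\Delta/2T_S)-1\big]=T_S\,B'(T_S).\tag{17}$$

No parameter remains free. For example, T_S = 5.08 K gives Δ = 12.50 K and z = 0.1737, with both sides of equation 17 equal to 0.0325 nR. Then ΔS/nR = 0.6466 − 0.0140 − 0.0964 = 0.774 ln 2.

**Table II.** Results for one splitting with n = 1/2. Entropies are percentages of nR ln 2, and δβ₃ is in mJ/(mol K⁴). The "bare" entropy ignores the subtraction and uses Δ = 2y₀T_S. The last two columns compare the calculated residual at 15 K with the smallest value allowed for any mixture.

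| Sample, field | T_S (K) | Δ (K) | δβ₃ | ΔS bare | ΔS, eq. 16 | ΔS, Ref. 2 | D(a)/D(T_S) | W(a) |
|---|---|---|---|---|---|---|---|---|
| Nd-Sr, 0 T | 2.73 | 6.56 | 0.13 | 76 | 71 | 63 | 0.02 | 0.10 |
| Nd-Sr, 9 T | 4.89 | 12.0 | 0.38 | 91 | 78 | 77 | 0.06 | 0.30 |
| Nd-Ca, 0 T | 5.08 | 12.5 | 0.41 | 91 | 77 | 80 | 0.07 | 0.32 |
| Nd-Ca, 9 T | 7.30 | 19.7 | 0.81 | 84–87* | 56 | 62 | 0.13 | 0.56 |
| Ho-Ca, 0 T | 4.39 | 10.7 | 0.31 | 91 | 80 | 68 | 0.05 | 0.25 |

\*The bare value is 87. It becomes 84 if the corrected Δ is used.

In every row the residual at 15 K is less than a quarter of what any mixture requires. For the four Nd entries, including the subtraction reduces the root mean square deviation from the reported entropies from 17 to 5 percentage points. Exact agreement is not expected, since one splitting neglects disorder and the powder average.

The opposite field trends are also reproduced. In the Nd-Sr sample 22% of the entropy lies below 2 K at zero field, and the field moves it into the measured interval. In the Nd-Ca sample only 2% lies below 2 K, while the absorbed part δS grows from 14 to 28%. J. López et al. [2] related this contrast to the presence or absence of ferromagnetic interactions. We find that it already follows from the different peak temperatures.

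For Nd₀.₅Sr₀.₅MnO₃ at zero field, the reported β₃ = 0.28 mJ/(mol K⁴) corresponds to T_D = 326 K. Removing δβ₃ leaves 0.15 mJ/(mol K⁴), or T_D ≈ 400 K. V. N. Smolyaninova et al. [8] found 0.14 mJ/(mol K⁴) in La₀.₅Ca₀.₅MnO₃, which has no rare earth moment, using a fit that included an excess term due to charge ordering. With the lattice held fixed, our calculation gives an apparent T_D of about 260 K at 9 T.

The zero field splittings are corrected by less than 3%. The comparison among compounds made in Ref. 2 at zero field is therefore unaffected.

### C. Schottky temperature at high magnetic fields

A single splitting fails for the Ho sample at 9 T, where it gives 56% of the entropy against the reported 25%. A large anisotropic moment in a powder produces a very broad distribution instead. We consider an Ising-like doublet with

$$\Delta=\sqrt{\Delta_0^2+(h+L\cos\theta)^2},\qquad L=2mH/k_B,\tag{18}$$

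where Δ₀ is a crystal field gap, h is a fixed internal Zeeman splitting, m is the moment and cos θ is uniform on [−1, 1]. Changing variable to h + L cos θ gives

$$M(T)=\frac{nR}{L}\,\big[\,T\,J(\Delta_0/T)+o(1)\,\big],\qquad J(\delta)=\int_0^\infty s\big(\sqrt{\delta^2+x^2}\big)\,dx.\tag{19}$$

The remainder consists of the two tails of the integral. As L → ∞ it vanishes exponentially, together with its temperature derivatives, uniformly between 2 and 30 K.

Since P is linear, LD tends to nR(1 − P)(TJ). *At high fields the residual therefore acquires a fixed shape, independent of m, h and H, while ΔS and δβ₃ decrease as 1/H.*

For Δ₀ = 0 the limit can be solved for all weights. Here J = π²/6 and M = γT, with γ = π²nR/6L. This is the familiar linear law of a flat distribution of two-level systems [9], and it has no peak.

The residual is γTq(T²), where q is a polynomial of degree at most four with q(0) = 1. The normal equations make q orthogonal to all cubics in T² with the positive weight T⁴w. It is therefore the fourth orthogonal polynomial for this weight, and it has four simple zeros T_i² in the window:

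$$D(T)=\gamma T\prod_{i=1}^4\left(1-\frac{T^2}{T_i^2}\right).\tag{20}$$

Below the first zero, D′ vanishes when

$$\sum_{i=1}^4\frac{2T^2}{T_i^2-T^2}=1.\tag{21}$$

The left side increases from 0 to ∞, so there is exactly one maximum, at a temperature T_∞. The root increases with each T_i, and it equals c/3 when all T_i = c. Hence

$$a/3\ \le\ T_\infty\ \le\ b/3.\tag{22}$$

*The subtraction turns a linear specific heat into a peak between 5 and 10 K, whose position is independent of the sample.*

For equal weights, the first row of Table I gives the condition

$$1-5.482t^2+5.856t^4-2.207t^6+0.273t^8=0,$$

so that T_∞ = 7.31 K. The dependence on the weights is mild. For w ∝ T⁻³, q is a shifted Legendre polynomial, with T_i²/a² = 1.208, 1.990, 3.010 and 3.792, and T_∞ = 7.11 K.

Ho³⁺ is a non-Kramers ion, so Δ₀ need not vanish. The Mellin transform of J is

$$\int_0^\infty\delta^{x-1}J(\delta)\,d\delta=\frac{\sqrt\pi\;\Gamma(x/2)}{2\,\Gamma\big((x+1)/2\big)}\,\Gamma(x+3)\,\eta(x+2),$$

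where η is the alternating zeta function. Its residues at x = 0, −2, −4, … give a high temperature series of the type known for massive fermions [10]:

$$J=\frac{\pi^2}{6}+\frac{\delta^2}{4}+\sum_{j\ge2}(2-2j)\binom{-1/2}{j}\frac{\lambda(2j-1)}{\pi^{2j-2}}\,\delta^{2j},\qquad\delta<\pi.\tag{23}$$

Applying Table I term by term, the plateau is at 7.0 K for Δ₀ = 5 K. It is at 7.3 K for Δ₀ = 10.7 K, the zero field value in Table II. In the latter case the derivatives of TJ and P(TJ) are both 1.76 at 7.3 K.

In Ho₀.₅Ca₀.₅MnO₃ the measured T_S saturates above 5 T and is 7.30 K at 9 T [2]. The agreement is closer than the unknown weights and the finite field warrant, but no parameter was adjusted to obtain it. In Dy₀.₅Ca₀.₅MnO₃, T_S also stops growing, and the parameters quoted in Ref. 3 imply 6.4 K at 9 T. This satisfies equation 22 and is 0.9 K below the value for equal weights.

A moment deduced from the peak shift is proportional to [T_S(H) − T_S(0)]/H. On the plateau this tends to zero whatever the true moment is, which accounts for the small values 0.58 μ_B (Ho) and 0.42 μ_B (Dy).

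The moment appears in the entropy instead. For Δ₀ = 0, equation 20 and Table I give

$$\Delta S=(6.78\ \mathrm K)\,\gamma,\qquad\frac{\Delta S}{nR\ln2}=\frac{16.1\ \mathrm K}{L}.\tag{24}$$

The reported 25% (Ho) and 19% (Dy) at 9 T correspond to m ≈ 5 and 7 μ_B. These are only leading order estimates, because L is then just two to three times b.

The eventual decrease of δβ₃ as 1/H is also consistent with the largest Ho value of β₃ being found at 5 T rather than 9 T [2]. We have not accounted for the size of that value, 1.57 mJ/(mol K⁴). Higher crystal field levels, which are absent from equation 18, may contribute to it.

### D. Separation from an unknown lattice

We now drop the polynomial form of the lattice term. Let G(ω) be the number of harmonic modes per formula unit with energy up to ω, including any harmonic spin waves. Let F(ω) be the corresponding number of two-level systems. Both totals are assumed finite.

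With the Einstein function E(x) = (x/2)²/sinh²(x/2), the standard relation between Bose and Fermi oscillators reads

$$s(x)=E(x)-E(2x).\tag{25}$$

The total specific heat can therefore be written as

$$C(T)=R\int E(\omega/T)\,dK(\omega),\qquad K(\omega)=G(\omega)+F(\omega)-F(\omega/2).\tag{26}$$

As in the classical inversion of phonon spectra [11], exact values of C on any interval determine K. To see this, suppose that two finite signed measures give the same C there. By analyticity they do so for all T. On the logarithmic axis, their difference then has zero convolution with −xE′(x).

This kernel has unit integral and decays exponentially in ln x at both ends. Its Fourier transform is thus analytic and has only isolated real zeros. The Fourier transform of the difference is continuous, so it vanishes everywhere, and the two measures coincide.

Summing equation 26 over the energies ω, ω/2, ω/4, … gives a quantity fixed by C alone:

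$$N(\omega)\equiv\sum_{k\ge0}K(2^{-k}\omega)=F(\omega)+\sum_{k\ge0}G(2^{-k}\omega).\tag{27}$$

*If G(ω′) ≤ gω′³ for all ω′ ≤ ω, then*

$$N(\omega)-\tfrac87\,g\,\omega^3\ \le\ F(\omega)\ \le\ N(\omega),\tag{28}$$

*and the constant 8/7 cannot be reduced.*

The inequality follows from Σ8⁻ᵏ = 8/7. A Debye lattice attains the lower bound. Starting from that lattice, use E(x) = s(x) + E(2x) repeatedly on each mode until its energy exceeds ω. This changes neither C nor the number of modes, and the new decomposition attains the upper bound.

For five atoms per formula unit, g = 15/T_D³. With T_D = 400 K and ω = 25 K, the width of the interval in equation 28 is 0.004, less than 1% of n. The large entropy deficits are therefore not an intrinsic ambiguity between phonons and doublets. This statement concerns exact data, and any practical inversion adds errors due to noise.

Two consequences are useful for existing measurements. First, iterating equation 25 gives E(x) = Σ_{k≥0} s(2ᵏx), so every harmonic lattice is itself a mixture. Equation 5 can thus be applied to the raw specific heat. A violation would rule out all models of harmonic modes plus independent two-level systems, with no background subtraction.

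Second, when equation 3 holds, the subtraction destroys no information. Two mixtures of finite weight with the same residual on an interval differ by an odd polynomial for all T. Both are bounded, so the polynomial is zero, and equation 27 with G = 0 shows that their distributions coincide. The published residuals should therefore be fitted with the kernel s − Ps in place of s.

## IV. CONCLUSIONS

We have shown that a single splitting gives the narrowest peak among all distributions of two-level systems. The phonon subtraction used for these manganites always produces a curve that violates this limit. The failure of the fits in Refs. 2 and 3 is therefore not evidence against a two-level origin of the anomaly.

The same subtraction accounts for most of the missing Nd entropy and for its opposite field trends. It also produces a falling Debye temperature with an unchanged lattice. For Ising-like ions in a powder it makes the apparent peak saturate near 7 K, as observed in Ho₀.₅Ca₀.₅MnO₃. Without any subtraction, the specific heat fixes the number of low energy two-level systems up to 8/7 of the number of Debye modes below the same energy.

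The inequalities are exact under their stated hypotheses. The comparisons with experiment rely on published summary values and simple level schemes, and we have not refitted the raw curves. The existing data allow a direct test. Multiplying both ends of the fitting window by a common factor should multiply T_∞ by that factor when Δ₀ = 0, and should shift the Ho plateau in the same direction. An intrinsic peak would not follow the window.
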